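\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathsf{A}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\kG}{\mathfrak{G}}
\newcommand{\kP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{ithm}{\begin{enumerate}[label={\rm(\alph*)},leftmargin=30pt]}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem*{catthm}{Theorem 1-cat}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
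\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniform categorification of characteristic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooksbank, Dietrich, Maglione, O'Brien and Wilson proved that each
characteristic substructure of an algebra is the image of a counit on a category
built from that substructure. We prove that, in every variety, one category
serves for all characteristic substructures and quotients of all algebras. If
the variety has a cube term, as groups, loops, rings and non-associative
algebras do, then the counits and units can be taken from adjoint functor pairs.
This hypothesis is optimal: an idempotent Maltsev condition guarantees the
conclusion if, and only if, it implies the existence of a cube term. For fully
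invariant structures no hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

The center and the derived subgroup are visibly characteristic, because each is
given by a rule that applies to all groups. An arbitrary characteristic subgroup
comes with no such rule. Brooksbank, Dietrich, Maglione, O'Brien and Wilson
\cite{BDMOW} supplied one in the form of a natural transformation. We ask whether
all these transformations can be placed on one category, and whether they can be
made to come from adjoint functor pairs. We begin with groups.

\begin{defn}
A subcategory $\cA$ of a category $\cE$ is \emph{intermediate} if it contains
every object and every isomorphism of $\cE$. A \emph{counit} on $\cA$ is a
natural transformation $\fC\Rightarrow\id_{\cA}$, where $\fC:\cA\to\cA$ is a
functor; a \emph{unit} is a natural transformation $\id_{\cA}\Rightarrow\fC$. A
counit or unit is \emph{adjoint} if it is the counit or unit of an adjoint
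functor pair between $\cA$ and some category.
\end{defn}

By \cite[Theorem 2]{BDMOW}, for each characteristic subgroup $H$ of a group $G$
there are an intermediate category $\cA\leq\Grp$ and a counit $\eps$ on $\cA$
with $H=\im(\eps_G)$. That category is constructed from $G$ and $H$, and the
counit need not be adjoint. For groups, our main result reads as follows.

\begin{mainthm}\label{thm:groups}
There is an intermediate category $\cA\leq\Grp$ such that, for every group $G$
and every $H\leq G$, the following are equivalent.
\begin{ithm}
\item[\rm(1)] $H$ is characteristic in $G$.
\item[\rm(2)] $H=\im(\eps_G)$ for some counit $\eps$ on $\cA$.
\item[\rm(3)] $H=\im(\eps_G)$ for some adjoint counit $\eps$ on $\cA$.
\item[\rm(4)] $H=\ker(\eta_G)$ for some adjoint unit $\eta$ on $\cA$.
\end{ithm}
\end{mainthm}

Thus the category is chosen once, before $G$ and $H$. For this one must allow
$\eps_G$ to have a kernel: the inclusion $H\hookrightarrow G$, which belongs to
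the category used in \cite{BDMOW}, cannot always belong to $\cA$. Nor can the
adjoint pairs in (3) all be coreflections. Both limitations are proved in
Proposition~\ref{prop:limits}.

\subsection{From groups to varieties}
Theorem~1-cat in Section~\ref{sec:cat} extends the equivalence of (1) and (2) to
every variety, and all of Theorem~\ref{thm:groups} to varieties satisfying the
following condition of Berman et al.\ \cite{BIMMVW}.

\begin{defn}\label{def:cube}
A term $t$ of arity $n\geq1$ is a \emph{cube term} for a variety if, for each
$i\leq n$, the variety satisfies a law $t(z_{i1},\dots,z_{in})=y$ in which every
$z_{ij}$ is one of the two variables $x,y$, and $z_{ii}=x$.
\end{defn}

Examples are $xy^{-1}z$ for groups, $(x/y)z$ for loops, $x-y+z$ for rings and
algebras, and the majority term for lattices.

Call a category of algebras \emph{uniformly adjoint} if it has one intermediate
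subcategory on which every characteristic subalgebra of every object is the
image of an adjoint counit. A term $t$ is \emph{idempotent} if $t(x,\dots,x)=x$
is a law, and a variety is idempotent if all its operations are. A variety $\cE$
\emph{interprets} a variety $\cU$ if terms of $\cE$ can be substituted for the
operations of $\cU$ so that the laws of $\cU$ hold in $\cE$. Idempotent Maltsev
conditions are built from requirements of this form. Among them, the cube term
is exactly the right hypothesis.

\begin{mainthm}\label{thm:cube}
For an idempotent variety $\cU$, the following are equivalent.
\begin{ithm}
\item[\rm(1)] $\cU$ has a cube term.
\item[\rm(2)] Every variety that interprets $\cU$ is uniformly adjoint.
\end{ithm}
\end{mainthm}

In particular, some varieties are not uniformly adjoint. By Theorem~1-cat, an
arbitrary variety admits one category for all algebras, and it admits adjoint
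counits for any given set of algebras; Theorem~\ref{thm:cube} shows that these
cannot always be combined. An individual variety can be uniformly adjoint
without having a cube term, as we show for monoids. We do not classify such
varieties.

\subsection{Earlier work}
The closest results are Theorems 1 and 2 of \cite{BDMOW} and their versions for
varieties and quotients. The plan of defining a transformation on a small full
subcategory and then extending it comes from the Extension Theorem of that
paper. Counits on $\Grp$ itself are studied in \cite{FIKZ}. Counits of
coreflections of $\Grp$ are the cellular covers of \cite{FGS,BCFS}, and we adapt
two arguments from that theory in Section~\ref{sec:obstructions}. Boolean powers
are classical; see \cite[\S IV.5]{BS}. The proof of Theorem~\ref{thm:cube} uses a
theorem of Kearnes and Szendrei \cite{KS} on cube term blockers, and an operation
modelled on the ternary deductive terms of Blok and Pigozzi \cite{BP}. In
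contrast to \cite{BDMOW}, our arguments are classical rather than constructive,
and we make no algorithmic claims.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} collects background on comonads and Boolean powers.
Section~\ref{sec:extend} shows how to assemble many locally defined comonads on
one category. In Section~\ref{sec:real} we prove the Realization Theorem, which
treats invariance under a general class of homomorphisms. In
Section~\ref{sec:cat} we deduce Theorem~\ref{thm:groups} and its generalization.
Section~\ref{sec:examples} treats finite groups and monoids. In
Section~\ref{sec:limits} we prove the negative results, including
Theorem~\ref{thm:cube}.

\section{Counits, comonads, and Boolean powers}\label{sec:prelim}

We work in von Neumann--Bernays--G\"odel set theory with global choice.
Varieties are one-sorted and finitary. Empty algebras are allowed when there are
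no constants, so every variety has an initial algebra $0$ and a terminal algebra
$1$. A category is \emph{pointed} if $0\cong1$; a morphism that factors through
this object is then a \emph{zero morphism}. A \emph{copy} of $X$ is an object
isomorphic to $X$.

\subsection{Invariant structures}
By a \emph{structure} on an algebra $G$ we mean a subalgebra or a congruence. Let
$\cA$ be an intermediate category. A structure on $G$ is \emph{$\cA$-invariant}
if every endomorphism of $G$ in $\cA$ maps it into itself. It is
\emph{characteristic} if this holds for all automorphisms, and \emph{fully
invariant} if it holds for all endomorphisms. We say that $\cA$
\emph{represents} the subalgebras $\im(\eps_G)$ and the congruences
$\ker(\eta_G)$, where $\eps$ is a counit and $\eta$ a unit on $\cA$. It
represents them \emph{adjointly} if $\eps$ or $\eta$ can be chosen adjoint.

\begin{lem}\label{lem:invariant}
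Every structure represented by $\cA$ is $\cA$-invariant.
\end{lem}

\begin{proof}
For $f:G\to G$ in $\cA$, naturality gives $f\eps_G=\eps_G\fC(f)$ for a counit,
and $\eta_Gf=\fC(f)\eta_G$ for a unit.
\end{proof}

A \emph{comonad} $(\fC,\eps,\delta)$ consists of a counit
$\eps:\fC\Rightarrow\id$ and a natural transformation
$\delta:\fC\Rightarrow\fC\fC$ such that, for all $X$,
\begin{equation}\label{eq:comonad}
\eps_{\fC X}\delta_X=\id=\fC(\eps_X)\delta_X,\qquad
\delta_{\fC X}\delta_X=\fC(\delta_X)\delta_X.
\end{equation}
It is \emph{idempotent} if every $\eps_{\fC X}$ is invertible; these are the
comonads of coreflections. A \emph{monad} $(\fC,\eta,\mu)$ is defined dually.

\begin{fact}[{\cite[\S\S5.1--5.2]{Riehl}}]
A counit is adjoint if, and only if, it is part of a comonad. A unit is adjoint
if, and only if, it is part of a monad.
\end{fact}

\subsection{Boolean powers}
For an infinite cardinal $\lambda$, let $\Omega=\Omega_\lambda$ be the compact
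group $(\Z/2)^\lambda$. It is homeomorphic to $\Omega\times\Omega$ and to
$\Omega\sqcup\Omega$. Its clopen subsets are the finite disjoint unions of
cylinders. Hence there are $\lambda$ of them, and each non-empty one is
homeomorphic to $\Omega$.

The \emph{Boolean power} $X[\Omega]$ of an algebra $X$ is the subalgebra of
$X^\Omega$ formed by the locally constant functions. These have finite image, so
$|X[\Omega]|=\lambda$ if $2\leq|X|\leq\lambda$. A homomorphism $f:X\to Y$ induces
$f[\Omega]:X[\Omega]\to Y[\Omega]$, and a continuous map $h:\Omega\to\Omega$
induces the endomorphism $h^*:x\mapsto x\circ h$ of $X[\Omega]$. A
\emph{$\lambda$-substitution} is a homomorphism $\alpha h^*\beta$ with
$\alpha,\beta$ isomorphisms.

We identify $X[\Omega][\Omega]$ with $X[\Omega\times\Omega]$ and use three
standard constructions on a variety.
\begin{ithm}
\item[(W1)] The comonad $\fW X=X[\Omega]$, with $\eps_X(x)=x(0)$ and
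$\delta_X(x)(a,b)=x(a+b)$.
\item[(W2)] For a fixed algebra $S$, the comonad $\fW X=X\times S[\Omega]$, with
$\eps_X(x,s)=x$ and $\delta_X(x,s)=(x,s,s)$.
\item[(W3)] The monad $\fW X=X[\Omega]$, with $\eta_X(x)$ the constant function
at $x$ and $\mu_X(x)(a)=x(a,a)$.
\end{ithm}

\begin{lem}\label{lem:subst}
In {\rm(W1)}, the maps $\eps_{\fW X}$, $\fW\eps_X$ and $\delta_X$ are
$\lambda$-substitutions. The same holds in {\rm(W2)} if $|X|=1$ or
$X\cong S[\Omega]$. In {\rm(W3)}, the maps $\eta_{\fW X}$, $\fW\eta_X$ and
$\mu_X$ are $\lambda$-substitutions. In all these cases $\fW\fW X\cong\fW X$.
\end{lem}

\begin{proof}
In (W1) and (W3) the maps are induced by continuous maps between $\Omega$ and
$\Omega\times\Omega$: the two axis inclusions, addition, the two projections, and
the diagonal. In (W2) they delete or repeat a factor of a finite power of
$S[\Omega]$, so they are induced by continuous maps between non-empty finite
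disjoint unions of copies of $\Omega$. All these spaces are homeomorphic to
$\Omega$.
\end{proof}

\section{Extending counitals and comonads}\label{sec:extend}

As in \cite{BDMOW}, a \emph{counital} on a subcategory $\cM\leq\cA$ is a natural
transformation from a functor $\fC:\cM\to\cA$ to the inclusion functor. A
\emph{unital} is defined dually.

\subsection{Three layers}
Let $\cA$ be a category with initial object $0$. Suppose its objects are
partitioned among full subcategories $\cA_0,\cA_1,\cA_2$, with $0$ in $\cA_0$. A
morphism from an object of $\cA_i$ to an object of $\cA_j$ is \emph{backward} if
$i>j$.

\begin{lem}\label{lem:layers}
Let $\eps$ be a counital on $\cA_1$ with functor $\fC$. Assume that either
\begin{ithm}
\item[\rm(i)] there are no backward morphisms; or
\item[\rm(ii)] $\cA$ is pointed, all backward morphisms are zero, and $\fC$
preserves zero morphisms.
\end{ithm}
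Then $\eps$ extends to a counit on $\cA$. If $\eps$ is part of a comonad on
$\cA_1$, then the extension is part of a comonad on $\cA$.
\end{lem}

\begin{proof}
For $X$ in $\cA_0$ put $\fC X=0$, and let $\eps_X$ be the unique morphism
$0\to X$. For $X$ in $\cA_2$ put $\fC X=X$ and $\eps_X=\id$. For $f:X\to Y$ not
in $\cA_1$, define
\[
\fC f=\begin{cases}
\text{the unique morphism }0\to\fC Y&\text{if $X$ is in $\cA_0$},\\
f\eps_X&\text{if $Y$ is in $\cA_2$},\\
\text{the zero morphism}&\text{if $f$ is backward}.
\end{cases}
\]
The cases are exhaustive and agree where they overlap. In each of them
$\eps_Y\fC(f)=f\eps_X$. The extended $\fC$ preserves identities, and in case (ii)
it preserves zero morphisms.

Let $f:X\to Y$ and $g:Y\to Z$. If one of them is backward, then $\fC(gf)$ and
$\fC(g)\fC(f)$ are both zero. If $X$ is in $\cA_0$, then both have domain $0$. If
$Z$ is in $\cA_2$, then $\eps_Z=\id$, so both equal $gf\eps_X$. Otherwise $f$ and
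$g$ lie in $\cA_1$. Hence $\fC$ is a functor and $\eps$ is a counit.

Given a comonad on $\cA_1$, put $\delta_X=\id$ for $X$ outside $\cA_1$. At such
an object every morphism in \eqref{eq:comonad} is an identity. The naturality
condition $\fC\fC(f)\delta_X=\delta_Y\fC(f)$ is clear if $f$ is backward, if $f$
is in $\cA_1$, or if $X$ is in $\cA_0$. If $Y$ is in $\cA_2$, then
\[
\fC\fC(f)\delta_X=\fC(f)\eps_{\fC X}\delta_X=\fC(f)=\delta_Y\fC(f).\qedhere
\]
\end{proof}

\subsection{Systems of links}
Let $\cE$ be a variety or the category of finite groups. Let $\cT\leq\cE$ be an
intermediate category for which the relation $\cT(X,Y)\neq\varnothing$ is
symmetric. We call its equivalence classes \emph{clusters}. Assume that the
initial objects form a cluster, as do the terminal objects, and call all other
clusters \emph{ordinary}. Assume also that each ordinary cluster is assigned an
ordinal, its \emph{rank}.

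\begin{defn}
A \emph{system of links} is a family $(\kP_i,\kG_i,L_i)$, indexed by a class,
with the following properties.
\begin{ithm}
\item $\kP_i$ and $\kG_i$ are ordinary clusters, and $\kP_i$ has the greater
rank.
\item The clusters $\kP_i$ are pairwise distinct.
\item $L_i$ is a class of morphisms of $\cE$. Either all go from $\kP_i$ to
$\kG_i$, and the link is \emph{descending}, or all go from $\kG_i$ to $\kP_i$,
and the link is \emph{ascending}.
\end{ithm}
Let $\cA^{0}$ be the category generated by $\cT$, the $L_i$, and all morphisms
with initial domain. Let $\cA^{01}$ be generated by these together with all
morphisms with terminal codomain.
\end{defn}

Let $\cA$ be either of these categories. The \emph{zero case} is the case where
$\cE$ is pointed and $\cA=\cA^{01}$.

\begin{prop}\label{prop:links}
Fix a link $i$, and let $\cM$ be the full subcategory of $\cA$ on either $\kG_i$
or $\kG_i\cup\kP_i$.
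\begin{ithm}
\item Every morphism of $\cM$ lies in $\cT$ or in $\cT L_i\cT$, or, in the zero
case, is zero.
\item If $i$ is descending, then every counital on $\cM$ extends to a counit on
$\cA$, and every comonad on $\cM$ extends to a comonad on $\cA$. In the zero case
we assume that the functor preserves zero morphisms.
\item If $i$ is ascending and $\cA=\cA^{01}$, then the same holds for unitals and
monads.
\end{ithm}
\end{prop}

\begin{proof}
Form the directed graph with the ordinary clusters as vertices and one edge for
each link. The underlying undirected graph has no cycle, even of length two: a
vertex of greatest rank on a cycle would be $\kP_j$ for two different edges $j$.
A directed walk cannot retrace an edge in the opposite direction. Hence there is
at most one directed walk from one vertex to another, and no closed directed
walk of positive length.

(a) Outside the zero case, no generator of $\cA$ enters the initial cluster from
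another cluster. If $\cE$ is not pointed, then no generator leaves the terminal
cluster. So a composite of generators between ordinary clusters passes through
ordinary clusters only, unless we are in the zero case and it is zero. Such a
composite traces a directed walk. If its ends are in $\cM$, then the walk is
empty or is the edge $i$.

(b) Put $\cA_1=\cM$. Let $\cA_0$ consist of the initial cluster and those
clusters outside $\cM$ that have a directed walk to $\kG_i$. Let $\cA_2$ consist
of the remaining clusters. An edge that ends in $\cA_0$ or $\cA_1$ is the first
step of a directed walk to $\kG_i$, so it does not start in $\cA_2$. If it starts
in $\cA_1$, then that walk is the edge $i$, which ends in $\cA_1$. Thus no member
of any $L_j$ is backward. Neither is a morphism of $\cT$, a morphism with initial
domain, or, if $\cE$ is not pointed, a morphism with terminal codomain. So
backward morphisms exist only in the zero case, and they are zero. Now apply
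Lemma~\ref{lem:layers}.

(c) Apply the proof of (b) to the opposite category.
\end{proof}

\section{The Realization Theorem}\label{sec:real}

\subsection{Stable and flexible categories}
Fix a variety $\cE$.

\begin{defn}\label{def:stable}
Let $\cT\leq\cE$ be an intermediate category in which the domain and codomain of
each morphism are isomorphic. It is \emph{stable} if there is an infinite
cardinal $\lambda_0$ such that the following holds for $\Omega=\Omega_\lambda$
whenever $\lambda\geq\lambda_0$.
\begin{quote}
If $f\in\cT(G,G)$ induces $g$ on a $\cT$-invariant subalgebra of $G$, or on the
quotient by a $\cT$-invariant congruence, then $\cT$ contains $g[\Omega]$ and
$g\times\id_{S[\Omega]}$ for every algebra $S$ with $|S|\geq2$.
\end{quote}
It is \emph{flexible} if, in addition, it contains every $\lambda$-substitution
with $\lambda\geq\lambda_0$.
\end{defn}

\begin{thm}[Realization]\label{thm:real}
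If $\cT$ is stable, then there is an intermediate category $\cA\leq\cE$ that
represents precisely the $\cT$-invariant structures on all algebras in $\cE$. If
$\cT$ is flexible, then $\cA$ represents them adjointly.
\end{thm}

The idea is to cover each invariant subalgebra $H\leq G$ by an algebra $P$ whose
cardinality is used for no other cover. This keeps the maps $P\to G$ from
interfering with one another. Each $P$ has invariant structures of its own, and
these must be represented too. Flexibility ensures that the structure maps of
the comonad preserve them.

\subsection{Building the category}
The clusters of $\cT$ are the isomorphism classes, and we rank them by
cardinality. Choose one algebra $G$ from each class. A \emph{task} is a pair of
one of two kinds:
\begin{itemize}
\item $(G,H)$, where $H$ is a $\cT$-invariant subalgebra other than $G$ and the
least subalgebra of $G$;
\item $(G,\theta)$, where $G$ is not initial and $\theta$ is a $\cT$-invariant
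congruence other than equality and $G\times G$.
\end{itemize}
In every task $G$ is not initial and $|G|\geq2$. Also $H\neq\varnothing$ and
$|G/\theta|\geq2$.

Well-order the tasks, and recursively give them pairwise distinct cardinals
$\lambda_i$ greater than $\lambda_0$, $|0|$, and the size of the algebra $G$ of
task $i$. For task $i$ we use $\Omega=\Omega_{\lambda_i}$. If the task is
$(G,H)$, then let $\fW$ be (W1) when $|H|\geq2$, and (W2) with $S=G$ when
$|H|=1$. Put
\[
P_i=\fW H,\qquad e_i:P_i\xrightarrow{\ \eps_H\ }H\hookrightarrow G.
\]
If the task is $(G,\theta)$, then let $\fW$ be (W3) and put
\[
P_i=\fW(G/\theta),\qquad
e_i:G\twoheadrightarrow G/\theta\xrightarrow{\ \eta_{G/\theta}\ }P_i.
\]
Thus $e_i$ has image $H$ or kernel $\theta$, and $|P_i|=\lambda_i$. The
isomorphism classes of $P_i$ and $G$, with $L_i=\{e_i\}$, form a system of links.
We take $\cA=\cA^{01}$.

If $\cE$ is pointed, then the least subalgebra is the only subalgebra with one
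element. So (W2) is not used, and $\fW$ preserves zero morphisms.

\subsection{Proof of Theorem~\ref{thm:real}}
Since $\cT\leq\cA$, every structure represented by $\cA$ is $\cT$-invariant by
Lemma~\ref{lem:invariant}. For the converse it suffices to treat the chosen
algebras $G$, because $\cA$ contains all isomorphisms.

\smallskip\noindent\emph{Structures that are not tasks.}
The identity comonad and monad represent the subalgebra $G$ and the equality
congruence. The objects $0$ and $1$ are initial and terminal in $\cA$. The
constant comonad at $0$ represents the least subalgebra, and the constant monad
at $1$ represents $G\times G$.

There remains the case where $G$ is initial and $\theta$ is neither equality nor
$G\times G$. Then $\cE$ is not pointed, and $Q=G/\theta$ is neither initial nor
terminal. Since $Q$ has no proper subalgebra and is smaller than every $P_i$, no
link ends at its cluster. So the objects with a morphism to $Q$ in $\cA$ are the
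copies of $0$ and of $Q$, and each has exactly one. Therefore the full
subcategory of $\cA$ on $Q$ and $1$ is reflective: these objects reflect to $Q$,
and all others to $1$. The unit of this adjoint pair has kernel $\theta$ at $G$.

\smallskip\noindent\emph{A task $(G,H)$.}
Drop the index $i$, and let $\cM$ be the full subcategory of $\cA$ on the copies
of $G$ and $P$. If $\varphi:G\to X$ is an isomorphism, then put
$\fF X=\varphi(H)$; this is independent of $\varphi$. If $X\cong P$, then put
$\fF X=X$. By Proposition~\ref{prop:links}(a) and the invariance of $H$, each
morphism $X\to Y$ of $\cM$ maps $\fF X$ into $\fF Y$. So restriction defines a
functor $\fF:\cM\to\cE$, with natural inclusions $\iota_X:\fF X\to X$. Put
\[
\fC=\fW\fF,\qquad \eps'_X=\iota_X\eps_{\fF X},\qquad \delta'_X=\delta_{\fF X}.
\]
Then $\eps'$ is natural and $\eps'_G=e$ has image $H$.

By stability, $\fC$ maps morphisms of $\cT$ into $\cT$. If $\cE$ is pointed, then
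$\fC$ preserves zero morphisms. For a copy $X$ of $G$, the map $\eps'_X$ is a
composite of $e$ with isomorphisms, so it lies in $\cA$. Thus $\eps'$ restricts
to a counital on the cluster of $G$, and Proposition~\ref{prop:links}(b) shows
that $\cA$ represents $H$.

Now let $\cT$ be flexible. By Lemma~\ref{lem:subst}, every $\fC X$ is a copy of
$P$, and the following maps are substitutions: $\fC e=\fW\eps_H$; every
$\delta'_X$; and $\eps'_X$ for $X\cong P$. So they lie in $\cT$. Hence $\fC$ is an
endofunctor of $\cM$, and $\eps'$ and $\delta'$ have components in $\cM$. Since
$\fF\fC=\fC$, we have $\fC\fC=\fW\fW\fF$ and
\[
\eps'_{\fC X}=\eps_{\fW\fF X},\quad \fC\eps'_X=\fW\eps_{\fF X},\quad
\delta'_{\fC X}=\delta_{\fW\fF X},\quad \fC\delta'_X=\fW\delta_{\fF X}.
\]
The laws \eqref{eq:comonad} for $\fC$ at $X$ are therefore those for $\fW$ at
$\fF X$. By Proposition~\ref{prop:links}(b), the comonad $(\fC,\eps',\delta')$
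extends to $\cA$.

\smallskip\noindent\emph{A task $(G,\theta)$.}
Define $\cM$ as before. Put $\fF X=X/\varphi(\theta)$ if $\varphi:G\to X$ is an
isomorphism, and $\fF X=X$ if $X\cong P$. By Proposition~\ref{prop:links}(a),
each morphism of $\cM$ passes to these quotients, and $\fF e=\eta_{G/\theta}$.
With $\pi_X:X\to\fF X$ the projection, put
\[
\fC=\fW\fF,\qquad \eta'_X=\eta_{\fF X}\pi_X,\qquad \mu'_X=\mu_{\fF X}.
\]
Then $\eta'_G=e$ has kernel $\theta$. As before, stability makes $\eta'$ a unital
on the cluster of $G$. If $\cT$ is flexible, then Lemma~\ref{lem:subst} shows
that $\cT$ contains $\fC e=\fW\eta_{G/\theta}$, every $\mu'_X$, and $\eta'_X$ for
$X\cong P$. Again $\fF\fC=\fC$ and $\fC\eta'_X=\fW\eta_{\fF X}$, so
$(\fC,\eta',\mu')$ is a monad on $\cM$. Proposition~\ref{prop:links}(c) completes
the proof. \qed

\section{Uniform categorification in varieties}\label{sec:cat}

We now prove the general form of Theorem~\ref{thm:groups}.

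\begin{catthm}
Let $\cE$ be a variety.
\begin{ithm}
\item Some intermediate category represents precisely the characteristic
subalgebras and congruences of all algebras in $\cE$.
\item If $\cE$ has a cube term, then the category in {\rm(a)} can be chosen to
represent them adjointly.
\item Some intermediate category represents precisely the fully invariant
subalgebras and congruences of all algebras in $\cE$, and represents them
adjointly.
\item For each cardinal $\kappa$, some intermediate category adjointly represents
all characteristic subalgebras and congruences of all algebras in $\cE$ of size
at most $\kappa$.
\end{ithm}
\end{catthm}

\subsection{Tame homomorphisms}
For (b) we need a flexible category whose invariant structures are the
characteristic ones.

\begin{defn}
A homomorphism $f:X\to Y$ is \emph{tame} if, for every finite $\Phi\subseteq X$,
there are an idempotent term $t$ of arity $n\geq1$ and isomorphisms
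$\alpha_1,\dots,\alpha_n:X\to Y$ such that
\[
f(x)=t(\alpha_1(x),\dots,\alpha_n(x))\qquad\text{for all }x\in\Phi.
\]
\end{defn}

\begin{lem}\label{lem:tame}
The tame homomorphisms form a stable category $\cT$. A structure is
$\cT$-invariant if, and only if, it is characteristic.
\end{lem}

\begin{proof}
Isomorphisms are tame. If $f=t(\alpha_1,\dots,\alpha_n)$ on $\Phi$ and
$g=s(\beta_1,\dots,\beta_m)$ on $f(\Phi)$, then on $\Phi$ we have
\[
gf=s\big(t(\beta_1\alpha_1,\dots,\beta_1\alpha_n),\dots,
t(\beta_m\alpha_1,\dots,\beta_m\alpha_n)\big).
\]
So $\cT$ is an intermediate category. Taking $|\Phi|\leq2$ shows that tame
endomorphisms preserve characteristic subalgebras and congruences.

Let a tame endomorphism induce $g$ on a characteristic subalgebra or quotient
$X$. The automorphisms $\alpha_j$ induce automorphisms $\bar\alpha_j$ of $X$, so
$g$ is tame. Finitely many elements of $X[\Omega]$ take finitely many values, so
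the automorphisms $\bar\alpha_j[\Omega]$ show that $g[\Omega]$ is tame. Since $t$
is idempotent, the automorphisms $\bar\alpha_j\times\id$ show that $g\times\id$
is tame.
\end{proof}

\begin{lem}\label{lem:cube}
If $\cE$ has a cube term, then every substitution is tame.
\end{lem}

\begin{proof}
Let $t$ and $z_{ij}$ be as in Definition~\ref{def:cube}. Setting $x=y$ shows that
$t$ is idempotent. Let $h:\Omega\to\Omega$ be continuous. Regard $m$ given
elements of $X[\Omega]$ as one locally constant function $u:\Omega\to X^m$, with
finite image $V$. Partition $\Omega$ into non-empty clopen sets $U_1,\dots,U_n$,
and choose a locally constant $w:\Omega\to V$ that maps each $U_i$ onto $V$.
Define $v_j:\Omega\to V$ by
\[
v_j|_{U_i}=\begin{cases}
w|_{U_i}&\text{if }z_{ij}=x,\\
(u\circ h)|_{U_i}&\text{if }z_{ij}=y.
\end{cases}
\]
The $i$th cube law, applied on $U_i$, gives $t(v_1,\dots,v_n)=u\circ h$.

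Since $z_{jj}=x$, each $v_j$ maps onto $V$. The fibers of $v_j$ and of $u$ over
points of $V$ are non-empty clopen sets, so they are all homeomorphic. Hence
$v_j=u\circ h_j$ for a homeomorphism $h_j$ of $\Omega$. Thus $h^*$ agrees with
$t(h_1^*,\dots,h_n^*)$ on the given elements, and each $h_j^*$ is an
automorphism.
\end{proof}

\subsection{Proofs of Theorem 1-cat and Theorem~\ref{thm:groups}}
We apply Theorem~\ref{thm:real} to four categories $\cT$. For (a) and (b), use
the tame homomorphisms and Lemmas~\ref{lem:tame} and~\ref{lem:cube}. For (c), use
all homomorphisms between isomorphic algebras; this category is plainly
flexible.

For (d), use all isomorphisms, together with all homomorphisms between isomorphic
algebras of size greater than $\kappa$. Take $\lambda_0>\kappa$. Each map
$g[\Omega]$, $g\times\id_{S[\Omega]}$ or $h^*$ in Definition~\ref{def:stable} is
either an identity or an endomorphism of an algebra of size at least
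$\lambda_0$. So this category is flexible. On algebras of size at most $\kappa$,
its invariant structures are the characteristic ones.

Theorem~\ref{thm:groups} follows from (b), since the characteristic congruences
of a group correspond to its characteristic subgroups. \qed

\section{Finite groups and monoids}\label{sec:examples}

\subsection{Finite groups}
The functors of Section~\ref{sec:real} take finite groups to infinite ones. For
counits this can be avoided by using primes in place of cardinals.

\begin{prop}
The category of finite groups is uniformly adjoint.
\end{prop}

\begin{proof}
For a finite group $X$, let $V(X)$ be the product of the Sylow subgroups that are
central and elementary abelian. By the Schur--Zassenhaus theorem,
$X=N(X)\times V(X)$ for a unique subgroup $N(X)$, of order prime to $|V(X)|$. Let
$\cT$ consist of the homomorphisms $X\to Y$ that map $N(X)$ isomorphically onto
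$N(Y)$, where $|X|$ and $|Y|$ have the same prime divisors. The relation
$\cT(X,Y)\neq\varnothing$ is symmetric, since $V(Y)$ can be mapped trivially. The
trivial groups form a cluster. Rank the other clusters by their largest prime.

Let $H$ be characteristic in $G\neq1$. Then $H=H_0\times V_\sigma(G)$, where
$H_0$ is characteristic in $N(G)$ and $V_\sigma(G)$ is the product of the Sylow
subgroups of $V(G)$ for the primes in some set $\sigma$. For $X$ in the cluster
$\kG$ of $G$, put $\fF X=\alpha(H_0)\times V_\sigma(X)$, where
$\alpha:N(G)\to N(X)$ is any isomorphism. A morphism $X\to Y$ of $\cT$ restricts
to a morphism $\fF X\to\fF Y$ of $\cT$.

Up to isomorphism there are countably many pairs $(G,H)$. Give them distinct
primes $p>|G|$. Let $\kP$ be the cluster of $H\times\Z/p$, and let $L$ consist of
the maps
\[
e_X:\fF X\times\Z/p\twoheadrightarrow\fF X\hookrightarrow X\qquad(X\in\kG).
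\]
These data form a system of descending links, and we take $\cA=\cA^0$.

Fix a link and put $\fF X=X$ for $X\in\kP$. By Proposition~\ref{prop:links}(a),
restriction makes $\fF$ a functor on the full subcategory $\cM$ on $\kG\cup\kP$.
Put $\fC X=\fF X\times\Z/p$, with $\eps_X(x,a)=x$ and $\delta_X(x,a)=(x,a,a)$.
For all $X$ in $\cM$ we have $\fC X\in\kP$ and $N(\fC X)=N(\fF X)$. So $\cT$
contains $\fC f$ for $f\in\cT$, every $\fC e_X$ and $\delta_X$, and $\eps_X$ for
$X\in\kP$. Also $\eps_X=e_X$ for $X\in\kG$. The laws \eqref{eq:comonad} are
immediate, so this is a comonad on $\cM$ with $\im(\eps_G)=H$. It extends to
$\cA$ by Proposition~\ref{prop:links}(b).
\end{proof}

\subsection{Monoids}
The only idempotent monoid words are single variables, so monoids have no cube
term.

\begin{prop}
The variety of monoids is uniformly adjoint.
\end{prop}

\begin{proof}
Let $\cT$ consist of the homomorphisms $f:X\to Y$ such that, for each $x\in X$,
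some isomorphism $X\to Y$ agrees with $f$ at $x$. Its clusters are the
isomorphism classes, which we rank by cardinality. Write $S^1$ for a semigroup
$S$ with a new identity adjoined.

Consider the pairs $(G,H)$ with $H$ characteristic in $G\neq1$, taking one $G$
from each isomorphism class. Give them distinct infinite cardinals
$\lambda>|G|$. Let $Z$ be a set of size $\lambda$ with product $ab=a$. Put
$P=(H\times Z)^1$, and define $e:P\to G$ by $e(h,a)=h$ and $e(1)=1$. These maps
form a system of descending links, and we take $\cA=\cA^0$.

Fix a link, and let $\cM$ be the full subcategory on the copies of $G$ and $P$.
Put $\fF X=\varphi(H)$ if $\varphi:G\to X$ is an isomorphism, and
$\fF X=X\setminus\{1\}$ if $X\cong P$. By Proposition~\ref{prop:links}(a), $\fF$
is a functor from $\cM$ to semigroups. Put $\fC X=(\fF X\times Z)^1\cong P$, with
$\eps_X(x,a)=x$ and $\delta_X(x,a)=(x,a,a)$. The functor $\fC$ maps $\cT$ into
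$\cT$. Up to isomorphisms, $\fC e$, every $\delta_X$, and $\eps_X$ for $X\cong P$
have the form $(\id_H\times g)^1$, where $g:Z^m\to Z^n$ and $m,n\geq1$. At any
given point $g$ agrees with a bijection, and every bijection $Z^m\to Z^n$ is an
isomorphism. So these maps lie in $\cT$. Thus $(\fC,\eps,\delta)$ is a comonad on
$\cM$ with $\eps_G=e$, and it extends to $\cA$ by
Proposition~\ref{prop:links}(b).
\end{proof}

\section{Limits of uniform categorification}\label{sec:limits}

\subsection{Two obstructions}\label{sec:obstructions}
The next lemma adapts the proof of \cite[Proposition 2.3]{BCFS} to intermediate
categories.

\begin{lem}\label{lem:obstruct}
Let $(\fC,\eps,\delta)$ be a comonad on an intermediate subcategory $\cA$ of a
variety, and put $P=\fC G$.
\begin{ithm}
\item Every morphism $P\to G$ of $\cA$ has image contained in $\im(\eps_G)$.
\item If $\eps_P$ is injective, then the identity is the only automorphism
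$\alpha$ of $P$ with $\eps_G\alpha=\eps_G$.
\end{ithm}
\end{lem}

\begin{proof}
For $f:P\to G$ in $\cA$ we have $f=f\eps_P\delta_G=\eps_G\fC(f)\delta_G$, which
proves (a). If $\eps_P$ is injective, then \eqref{eq:comonad} shows that it is
invertible and equals $\fC\eps_G$. Hence
$\alpha\eps_P=\eps_P\fC(\alpha)=\fC(\eps_G\alpha)=\eps_P$, and so $\alpha=\id$.
\end{proof}

\begin{prop}\label{prop:limits}
Let $\cA\leq\Grp$ be an intermediate category.
\begin{ithm}
\item If $\cA$ represents every characteristic subgroup of $G=\Z\times\Z/2$, then
it contains no injective map to $G$ whose image is the characteristic subgroup
$2\Z\times\Z/2$.
\item If a comonad on $\cA$ has $\im(\eps_\Z)=2\Z$, then $\cA\neq\Grp$, the map
$\eps_\Z$ is not injective, and the comonad is not idempotent.
\end{ithm}
\end{prop}

\begin{proof}
(a) The automorphisms of $G$ are the maps $(a,b)\mapsto(\pm a,b+ka)$ with
$k\in\{0,1\}$. So $2\Z\times\Z/2$ and $N=\langle(2,1)\rangle$ are characteristic.
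If $\cA$ contained such an injection, then it would contain the endomorphism
$(a,b)\mapsto(2a,b)$. This sends $(2,1)$ to $(4,1)\notin N$, contrary to
Lemma~\ref{lem:invariant}.

(b) Write $\eps_\Z=2\pi$ with $\pi:P\to\Z$ surjective. By
Lemma~\ref{lem:obstruct}(a), $\pi$ is not in $\cA$. So $\cA\neq\Grp$, and there
is $k\neq1$ in $\ker\pi$. Suppose the comonad is idempotent. As in
\cite[Proposition 4.2]{BCFS}, Lemma~\ref{lem:obstruct}(b) applied to conjugation
by $k$ shows that $k$ is central. Then $x\mapsto xk^{\pi(x)}$ is a non-trivial
automorphism of $P$ that preserves $\pi$, a contradiction.
\end{proof}

In particular, the category in Theorem~1-cat(c) cannot in general be $\cE$
itself.

\subsection{An algebra built from a cube term blocker}
Let $\cU$ be an idempotent variety without a cube term. We expand one of its
algebras so that the variety it generates has two features. The first, in
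Lemma~\ref{lem:inner}, obstructs idempotent comonads. The second, in
Lemma~\ref{lem:detect}, obstructs all others.

\begin{fact}[{\cite[Theorem 3.3 and Lemma 2.1(5)]{KS}}]\label{fact:blocker}
There are an algebra $F$ in $\cU$ and a non-empty proper subset $B\subset F$ such
that each operation $\omega$ of $\cU$ has a place $i$ for which $a_i\in B$
implies $\omega(a_1,\dots,a_n)\in B$.
\end{fact}

Choose $p\in B$ and $q\in F\setminus B$. Let $G$ be the set of functions
$x:\Z\to F^{\mathbb N}$ that take the value $(p,q,p,p,\dots)$ at all but finitely
many integers. We write $x(n)=(x(n)_0,x(n)_1,\dots)$. Since $\cU$ is idempotent,
$G$ is an algebra of $\cU$ under the coordinatewise operations. Let $o\in G$ be
the constant function. The shift $(ux)(n)=x(n-1)$ is a permutation $u$ of $G$
whose only fixed point is $o$. It preserves each of the sets
\begin{align*}
D&=\{x\in G\mid x(n)_0\notin B\text{ for some }n\},\\
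K&=\{x\in G\mid x(n)_1\notin B\text{ for all }n\},\\
S&=\{x\in G\mid x(n)_m=p\text{ for all $n$ and all }m\geq2\}.
\end{align*}
Note that $o\in K\cap S$ and $S\neq G$.

We add six operations to $G$. First, put $c(x,y,w)(n)=(a,b,p,p,\dots)$, where
\[
a=\begin{cases}p&\text{if $w(n)_m=p$ for all $m\geq2$},\\
q&\text{otherwise},\end{cases}
\qquad
b=\begin{cases}q&\text{if }x(n)=y(n),\\ p&\text{otherwise}.\end{cases}
\]
Then
\begin{equation}\label{eq:c}
c(x,y,w)\in S,\qquad c(x,y,w)\in K\iff x=y,\qquad c(x,y,w)\in D\iff w\notin S.
\end{equation}
The other five operations are
\begin{gather*}
d(x,y,z)=\begin{cases}z&\text{if }x=y,\\ c(x,y,o)&\text{otherwise},\end{cases}
\qquad
s^{\pm}(x,y,z)=\begin{cases}z&\text{if }x=y,\\
u^{\pm1}z&\text{otherwise},\end{cases}\\
f(z)=\begin{cases}z&\text{if }z\in K,\\ uz&\text{otherwise},\end{cases}
\qquad
j(z)(n)=(z(n)_0,z(n)_1,p,z(n)_2,z(n)_3,\dots).
\end{gather*}
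Since $o\in K$, we have $f(z)=z$ if, and only if, $z\in K$. From now on $G$
denotes the expanded algebra, and $\cE$ is the variety it generates. Clearly
$\cE$ interprets $\cU$.

Every operation commutes with $u$, so $u$ is an automorphism of $G$. The map $j$
is injective and not surjective, and it is an endomorphism of $G$. Indeed, it
respects the operations of $\cU$ by idempotence. It respects the new operations
because it commutes with $u$ and with itself, fixes $S$ pointwise, and satisfies
$j^{-1}(K)=K$ and $c(jx,jy,jw)=c(x,y,w)$. Since $j$ is also an operation, its
image
\[
H=j(G)
\]
is a proper characteristic subalgebra of $G$.

\begin{lem}\label{lem:transfer}
Let $a,b,a',b'$ be terms. If the implication $a=b\Rightarrow a'=b'$ holds
throughout $G$, then it holds throughout every algebra in $\cE$.
\end{lem}

\begin{proof}
In $G$ the value $d(x,y,z)$ is independent of $z$ when $x\neq y$. So
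$d(a,b,a')=d(a,b,b')$ and $d(x,x,z)=z$ are laws of $G$, and hence of $\cE$.
Together they yield the implication.
\end{proof}

\begin{lem}\label{lem:inner}
If a homomorphism $\pi:P\to Y$ in $\cE$ is not injective, then $P$ has an
automorphism $\alpha\neq\id$ with $\pi\alpha=\pi$.
\end{lem}

\begin{proof}
In $G$, the maps $s^+(x,y,-)$ and $s^-(x,y,-)$ are mutually inverse automorphisms
for all $x,y$. This is expressed by laws, so it holds in $P$. Choose $x\neq y$ in
$P$ with $\pi(x)=\pi(y)$, and put $\alpha=s^+(x,y,-)$. The law $s^+(x,x,z)=z$
gives $\pi\alpha=\pi$. The implication
\[
s^+(x,y,c(x,y,x))=c(x,y,x)\ \Longrightarrow\ x=y
\]
holds in $G$, because $x\neq y$ forces $c(x,y,x)\neq o$ by \eqref{eq:c}. By
Lemma~\ref{lem:transfer} it holds in $P$, so $\alpha\neq\id$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $r$ be an endomorphism of an algebra $X$ in $\cE$, and let $\rho:X\to G$ be a
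homomorphism with $\rho r$ surjective. If $r$ maps every characteristic
subalgebra of $X$ into itself, then $r$ is injective.
\end{lem}

\begin{proof}
Let $N$ be the set of $z\in X$ such that, for every homomorphism $\psi:X\to G$,
\[
\psi(z)\in S,\qquad\text{and}\qquad \psi(z)\in D\ \Longrightarrow\ f(z)\neq z.
\]
Every automorphism of $X$ preserves $N$. We show that $N$ is a subalgebra. Let
$\omega$ be an operation, let $z_1,\dots,z_n\in N$, and put
$z=\omega(z_1,\dots,z_n)$. Fix $\psi$. The set $S$ is closed under every
operation, so $\psi(z)\in S$. If $\omega=c$, then $\psi(z_3)\in S$, so
$\psi(z)\notin D$ by \eqref{eq:c}.

If $\omega\neq c$, then there is one place $i$ such that, for all
$a_1,\dots,a_n\in G$,
\begin{equation}\label{eq:place}
\omega(a_1,\dots,a_n)\in K\Rightarrow a_i\in K,\qquad
\omega(a_1,\dots,a_n)\in D\Rightarrow a_i\in D.
\end{equation}
For an operation of $\cU$, take the place given by Fact~\ref{fact:blocker}. For
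$s^\pm$, $f$, $j$ and $d$, take the last place; in the case of $d$, note that
$c(x,y,o)\notin K\cup D$ when $x\neq y$. Membership of $a$ in $K$ is expressed by
the equation $f(a)=a$. So, by Lemma~\ref{lem:transfer}, $f(z)=z$ implies
$f(z_i)=z_i$ in $X$. By \eqref{eq:place}, $\psi(z)\in D$ implies
$\psi(z_i)\in D$. Since $z_i\in N$, we cannot have both $f(z)=z$ and
$\psi(z)\in D$. Thus $z\in N$, and $N$ is a characteristic subalgebra.

Suppose that $r(x)=r(y)$ with $x\neq y$. Choose $w\in X$ with
$\rho r(w)\notin S$, and put $z=c(x,y,w)$. By \eqref{eq:c} and
Lemma~\ref{lem:transfer}, a value of $c$ in $X$ is fixed by $f$ precisely when
the first two arguments are equal. So $f(z)\neq z$. Every homomorphism $X\to G$
maps $z$ into $S$, so $z\in N$. But $r(z)=c(r(x),r(x),r(w))$ is fixed by $f$, and
$\rho r(z)\in D$ by \eqref{eq:c}. Hence $r(z)\notin N$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}
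If $\cU$ has a cube term, then so does every variety that interprets it. Thus (1)
implies (2) by Theorem~1-cat(b).

Suppose that $\cU$ has no cube term, and let $\cE$, $G$ and $H$ be as above.
Assume that an intermediate category $\cA\leq\cE$ represents every characteristic
subalgebra of every algebra, and represents $H$ adjointly. Let
$(\fC,\eps,\delta)$ be a comonad on $\cA$ with $\im(\eps_G)=H$, and put
$P=\fC G$. Since $j$ is an isomorphism from $G$ onto $H$, we have $\eps_G=j\pi$
for a surjective homomorphism $\pi:P\to G$.

The endomorphism $r=\delta_G\eps_P$ of $\fC P$ lies in $\cA$. By
Lemma~\ref{lem:invariant} it preserves every characteristic subalgebra. Since
$\eps_P\delta_G=\id$, the map $\rho=\pi\eps_P$ is surjective and satisfies
$\rho r=\rho$. By Lemma~\ref{lem:detect}, $r$ is injective, and hence so is
$\eps_P$. Lemmas~\ref{lem:obstruct}(b) and~\ref{lem:inner} now show that $\pi$ is
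injective. So $\pi$ is an isomorphism and lies in $\cA$. By
Lemma~\ref{lem:obstruct}(a), $G=\im(\pi)\leq H$, which is false. Therefore $\cE$
is not uniformly adjoint. \qed

\begin{rem}
Taking $\cU$ to be the variety of sets gives a variety with six operations that
is not uniformly adjoint. Taking $\cU$ to be generated by $\{0,1\}$ with the
operation $x\wedge(y\vee z)$, and $B=\{0\}$, gives a congruence distributive
example: $x\wedge(y\vee z)$, $x\wedge z$ and $z\wedge(x\vee y)$ are J\'onsson
terms.
\end{rem}

\end{document}
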